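# Finite-amplitude thresholds of the Kelvin-Helmholtz instability on a superfluid free surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the free surface of a superfluid with a counterflow $w$, using the full nonlinear two-fluid equations with viscosity, gravity and surface tension $\sigma$. In a deep channel of period $L$, the flat surface is the absolute minimum of the free energy exactly when $w\le w_*=2(\sigma/\rho_sL)^{1/2}$. This threshold depends on neither viscosity nor gravity and always lies below the linear one. Above it some perturbations never decay, and sufficiently strong plane ones cannot saturate at any regular state. For troughs of a given depth $d$ in a long channel, we locate the threshold within a factor of 1.6. It tends to Korshunov's value for shallow troughs and to $(8\sigma/\pi\rho_sd)^{1/2}$ for deep ones.

## 1. Introduction

A superfluid can support a Kelvin-Helmholtz instability without a second liquid, since its two components can slide past each other beneath a common free surface. Korshunov [1] showed that, for any nonzero viscosity, infinitesimal corrugations grow once the relative velocity exceeds $w_c$, where

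$$w_c^2=\frac{2(\rho g\sigma)^{1/2}}{\rho_s}. \tag{1}$$

Here $\rho=\rho_s+\rho_n$ is the sum of the superfluid and normal densities. This threshold is lower than the non-dissipative one, $w_{c0}=(\rho/\rho_n)^{1/2}w_c$. Volovik [2] obtained the corresponding criterion for the interface of two superfluids, and related it to the quadratic free energy in the frame of the normal component. An instability of the He-II surface driven by a heat flow has since been observed [3].

Less is known about finite amplitudes. Uwaha and Nozières [4] treated the related superfluid-solid interface perturbatively and found that the transition can be of first order. For the free surface, Zubarev and Lushnikov [5] derived a cubic amplitude equation for inviscid plane flows near $w_{c0}$. It predicts hard excitation, but applies only while slopes are small. The same authors found exact solutions that form cusps when viscosity, gravity and capillarity are all neglected [6]. These works do not determine how far below $w_c$ a finite perturbation can destroy the flat surface.

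Here we answer this question for the model of Ref. [1], with no expansion in amplitude, slope or viscosity. In a channel of period $L$ the threshold of global stability is

$$w_*^2=\frac{4\sigma}{\rho_sL}. \tag{2}$$

The most dangerous perturbation is a narrow notch across the flow. The energy balance for a notch is that of Griffith's crack [7], and similar cuts are familiar in strained solid films [8]. The main task is to prove that no other surface, plane or three-dimensional, becomes favorable earlier. We then obtain bounds that connect Eq. (1) with the Griffith regime, and examine the final state of the flow.

## 2. Free energy

The liquid occupies $z<\zeta(x,y,t)$, where $\zeta$ is smooth and has zero mean. The flow has period $L$ in $x$ and an arbitrary period in $y$. Integrals are taken over one cell and divided by its width in $y$. A flow independent of $y$, with no velocity along $y$, is called plane.

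We use the frame in which the normal component is at rest at depth. Then ${\bf v}_s=w\hat{\bf x}+\nabla\phi$ with periodic $\phi$, and $w$ is fixed by the circulation. Perturbations are assumed to decay at depth fast enough for fluxes there to vanish. The equations of Ref. [1] are ${\rm div}\,{\bf v}_s={\rm div}\,{\bf v}_n=0$ and

$$\rho_s(\partial_t+{\bf v}_s\cdot\nabla){\bf v}_s+\rho_n(\partial_t+{\bf v}_n\cdot\nabla){\bf v}_n=-\nabla(p+\rho gz)+\eta\Delta{\bf v}_n , \tag{3}$$

with viscosity $\eta>0$. The nonlinear boundary conditions at $z=\zeta$ are

$${\bf v}_s\cdot{\bf N}={\bf v}_n\cdot{\bf N}=\zeta_t,\qquad (-p+2\eta D){\bf N}=\sigma H{\bf N}. \tag{4}$$

Here ${\bf N}=(-\nabla\zeta,1)$, $H={\rm div}(\nabla\zeta/|{\bf N}|)$, and $D$ is the rate of strain of ${\bf v}_n$. Our dynamical statements concern smooth solutions, for as long as they exist with single-valued $\zeta$. We do not prove an existence theorem.

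Put $p_s=-\rho_s[\phi_t+({\bf v}_s^2-w^2)/2]$. By Eq. (3), ${\bf v}_n$ obeys the ordinary Navier-Stokes equation with pressure $p+\rho gz-p_s$. Define

$$K_s=\frac{\rho_s}{2}\int({\bf v}_s^2-w^2)\,dV,\qquad K_n=\frac{\rho_n}{2}\int{\bf v}_n^2\,dV,\qquad S=\int(|{\bf N}|-1)\,dA,$$

where $dA=dx\,dy$. Integration by parts with the help of Eq. (4) gives

$$\dot K_s=-\int p_s\zeta_t\,dA,\qquad \dot S=-\int H\zeta_t\,dA,$$

$$\dot K_n=\int(\sigma H-\rho g\zeta+p_s)\zeta_t\,dA-2\eta\int D_{ij}D_{ij}\,dV .$$

Hence $F=K_s+K_n+\sigma S+\frac12\rho g\int\zeta^2dA$ satisfies

$$\dot F=-2\eta\int D_{ij}D_{ij}\,dV\le0. \tag{5}$$

The added mass of the surface is

$$M=-\min_\chi\int\left(2\chi_x+|\nabla\chi|^2\right)dV=\int|\nabla\phi_0|^2dV, \tag{6}$$

where $\chi$ is periodic. The minimizer $\phi_0$ describes steady potential flow, with unit velocity at depth, under the frozen surface.

From now on lengths are measured in units of $a=(\sigma/\rho g)^{1/2}$, and $W=w^2/w_c^2$. Completing the square in $K_s$ gives

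$$F=K+U,\qquad U=\sigma(E-WM),\qquad E=S+\tfrac12\int\zeta^2dA, \tag{7}$$

where $K=K_n+\frac12\rho_s\int|\nabla(\phi-w\phi_0)|^2dV\geq0$. Any surface is an admissible initial state with $K=0$, on taking ${\bf v}_n=0$ and $\phi=w\phi_0$.

For a small corrugation $\zeta\propto\cos kx$ one has $E/M=(k+1/k)/2$. The minimum at $k=1$ reproduces Eq. (1). Thus $U$ extends the quadratic free energy of Ref. [2] to finite amplitudes.

Let $m$, $s$ and $e$ be the analogs of $M$, $S$ and $E$ for a section $y={\rm const}$, regarded as a plane surface. Dropping $\chi_y^2$ in Eq. (6) and $\zeta_y^2$ in $|{\bf N}|$ shows that

$$M\le\overline m,\qquad \overline s\le S,\qquad \overline e\le E, \tag{8}$$

where the bar is the average over $y$. An upper bound on $m/s$ or $m/e$ therefore holds for three-dimensional surfaces too. Sections need not have zero mean, and $m$ is unchanged by a vertical shift.

For a section we use conformal variables [9]. Let $Z(\xi)=x+iz$ map the half-plane $\xi=u+iv$, $v<0$, onto the liquid, with $Z-\xi$ periodic and bounded. Write $Z'=J\exp(i\theta)$, and on the boundary put $Y={\rm Im}\,Z$ and $\mu={\rm Re}\,Z'=dx/du$.

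Since $\zeta$ is single-valued, $\mu>0$, and so $|\theta|<\pi/2$ throughout the half-plane. Because $Z'\to1$ at depth, any $\Phi$ analytic in the right half-plane obeys

$$\langle\Phi(Z')\rangle=\Phi(1), \tag{9}$$

where brackets denote the average over $u$ at fixed $v$.

Let $\hat k$ multiply each Fourier harmonic by the modulus of its wave number. The Cauchy-Riemann relations give $\hat kY=\mu-1$, and the steady flow has $\phi_0=u-x$. Therefore

$$m=\iint|Z'-1|^2du\,dv=\int Y\hat kY\,du=\int\zeta\,dx-L\langle Y\rangle ,\qquad s=\int(J-\mu)\,du. \tag{10}$$

## 3. Threshold of global stability

We use the Lebedev-Milin inequality [10], which states that any smooth real $L$-periodic function $f$ satisfies

$$\ln\langle \exp f\rangle\le\langle f\rangle+\frac1{4\pi}\int f\hat kf\,du .$$

Since $\mu>0$ and $\langle\mu\rangle=1$, Jensen's inequality gives $\langle\mu f\rangle\le\langle\mu\ln\mu\rangle+\ln\langle \exp f\rangle$. Combining the two for $f=2\pi Y/L$, we get $2\pi m/L^2\le\langle\mu\ln\mu\rangle+\pi m/L^2$, that is,

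$$m\le\frac L\pi\int\mu\ln\mu\,du. \tag{11}$$

This is the known logarithmic Hardy-Littlewood-Sobolev inequality on a circle [11].

To relate the right-hand side to the length of the surface, we borrow a device from the theory of conjugate functions [12]. The real part of Eq. (9) with $\Phi=Z'\ln Z'$ gives $\int\mu\ln J\,du=\int J\theta\sin\theta\,du$. Since $\mu=J\cos\theta$, it follows that

$$\frac\pi2s-\int\mu\ln\mu\,du=\int JP(\theta)\,du,$$

$$P=\frac\pi2(1-\cos\theta)-\theta\sin\theta-\cos\theta\ln\cos\theta .$$

The function $P$ is even and vanishes at $0$ and $\pi/2$. Its derivative is $P'=Q\sin\theta$, where

$$Q=\frac\pi2-\theta\cot\theta+\ln\cos\theta,\qquad Q'=\frac{\theta\cos\theta-\sin\theta}{\sin^2\theta\cos\theta}<0 .$$

As $Q$ decreases from $\pi/2-1$ to $-\infty$, the function $P$ first rises and then falls. Hence $P\ge0$ and $m\le Ls/2$. By Eq. (8), every surface satisfies

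$$M\le\frac L2S. \tag{12}$$

To see that the constant cannot be lowered, take a smooth plane notch. Let $\zeta$ vanish for $\epsilon/2\le|x|\le L/2$ and descend monotonically from both sides to $-\delta$ at $x=0$. Then $e\le2\delta+\epsilon\delta^2/2$.

The liquid is contained in the half-plane with vertical slits of depth $\delta$. For that domain the conformal map is

$$\cos\frac{\pi Z}{L}=\cosh\frac{\pi\delta}{L}\,\cos\frac{\pi\xi}{L},$$

which gives $\langle Y\rangle=-(L/\pi)\ln\cosh(\pi\delta/L)$. In general, $\exp(2\pi\langle Y\rangle/L)$ is the conformal radius of the image of the liquid under $\exp(-2\pi iZ/L)$. By the Schwarz lemma it can only decrease when the domain shrinks. Equation (10) then gives, for the notch,

$$m\ge\frac{L^2}{\pi}\ln\cosh\frac{\pi\delta}L-\epsilon\delta. \tag{13}$$

Raising the surface to zero mean leaves $m$ unchanged and reduces both $e$ and the depth. Consequently

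$$\limsup_{\epsilon\to0}\frac U\sigma\le2\delta-\frac{WL^2}{\pi}\ln\cosh\frac{\pi\delta}L. \tag{14}$$

For large $\delta$ the right-hand side is $(2-WL)\delta+O(1)$.

The condition $WL=2$ is the same as $w=w_*$. For $w\le w_*$, Eqs. (5), (7) and (12) show that a three-dimensional perturbation of any size obeys

$$K+\sigma\left(1-\frac{w^2}{w_*^2}\right)S+\frac\sigma2\int\zeta^2dA\le F(0) \tag{15}$$

at all times. For $w>w_*$, Eq. (14) shows that $U$ is unbounded below, so there are initial states with $F(0)<0$. Since $F\ge-\sigma WLS/2$, they satisfy

$$S(t)\ge\frac{2|F(0)|}{\sigma WL} \tag{16}$$

at all later times and never decay. **The flat surface is thus the absolute minimum of the free energy, and globally stable in the sense of Eq. (15), if and only if $w\le w_*$.**

In the same cell, the linear threshold of Ref. [1] is $W_{\rm lin}=\min(k+1/k)/2$ over $k=2\pi n/L$, $n\ge1$. Since $W_{\rm lin}>\pi/L$, the velocity $w_*$ is always less than $(2/\pi)^{1/2}$ times the linear one. In a long channel the gap is much larger: in ordinary units, $w_*/w_c=(2a/L)^{1/2}$.

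## 4. Threshold for troughs of a given depth

As $w_*$ vanishes for $L\to\infty$, it is natural to ask how deep a perturbation must be to survive. Let $\kappa(d)$ be the supremum of $M/E$ over non-flat surfaces with $\zeta\ge-d$, and put $w_d^2=w_c^2/\kappa(d)$.

For $w<w_d$, we have $K+\sigma(1-w^2/w_d^2)E\le F(0)$ whenever the troughs are no deeper than $d$. For $w>w_d$, some state of depth at most $d$ has $F<0$ and never decays. Thus $w_d$ is the finite-amplitude counterpart of $w_c$.

On the boundary write $\sqrt{Z'}=\alpha+i\beta$ with $\alpha>|\beta|$. Then $\mu=\alpha^2-\beta^2$ and $J-\mu=2\beta^2$. Equation (9) with $\Phi=(\sqrt{Z'}-1)^2$ gives

$$2\int(\alpha-1)^2du=2\int\beta^2du=s .$$

For $c>0$ define

$$\kappa_0(c)=\begin{cases}(1-c/2)^{-1},&c\le1,\\ 2c,&c\ge1,\end{cases}\qquad r=\begin{cases}1-c/2,&c\le1,\\ 1/2,&c\ge1.\end{cases} \tag{17}$$

In both cases $2\kappa_0r\ge2/\kappa_0+c$ and $2\kappa_0r(1-r)=c$. We claim that every $T\ge-c$ satisfies

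$$T(\mu-1)\le\kappa_0\left[\tfrac12T^2\mu+2r(\alpha-1)^2+2(1-r)\beta^2\right]. \tag{18}$$

At fixed $\alpha$ both sides are affine in $\beta^2$, so it suffices to check the endpoints. For $\beta=0$ the left-hand side is

$$2T\alpha(\alpha-1)-T(\alpha-1)^2\le\tfrac12\kappa_0T^2\alpha^2+(2/\kappa_0+c)(\alpha-1)^2,$$

as required. For $\beta^2=\alpha^2$ it equals $-T\le c$, while the right-hand side is at least $2\kappa_0r(1-r)=c$.

Take $T=\max(Y,-c)$, so that $T^2\le Y^2$, and integrate Eq. (18). This gives

$$\int T\hat kY\,du\le\kappa_0(c)\,e. \tag{19}$$

For $c=d$ we have $T=Y$. Hence $\kappa(d)\le\kappa_0(d)$.

Deep troughs require a sharper estimate. Put $T_1=Y-T$ and $m_1=\int T_1\hat kT_1du$. Positivity of $\hat k$ gives $\int T_1\hat kY du\le(m+m_1)/2$, so Eq. (19) yields

$$m\le2\kappa_0(c)\,e+m_1. \tag{20}$$

By conformal invariance, $m_1$ is the least Dirichlet integral in the liquid among periodic functions equal to $\min(\zeta+c,0)$ on the surface. We bound it with a trial function.

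We may assume $\max\zeta\ge0$, since otherwise raising the section reduces $e$ and the depth. Take $c>\sqrt2$ such that $-c$ is a regular value of $\zeta$; other values follow by continuity. The set $\zeta<-c$ then consists of finitely many intervals per period. Let $b_j$ be their widths and $\delta_j\le d$ the depths of the troughs below the level $-c$.

Define the acute angle $\gamma$ by $\cot\gamma=c^2/2-1$. Since $(1+\zeta_x^2)^{1/2}\ge|\zeta_x|$,

$$e\ge\sum_j(2\delta_j+b_j\cot\gamma).$$

Trough $j$ lies inside a half-ellipse based on the line $z=-c$, with vertical semi-axis $A_j=\delta_j/\cos\gamma$ and horizontal semi-axis $B_j=b_j/(2\sin\gamma)$. Let $\chi_j=z+c$ inside it. In the rest of the half-plane $z<-c$, let $\chi_j$ be the decaying harmonic extension that vanishes on $z=-c$.

The Dirichlet integral of $\chi_j$ is half the sum of the area $\pi A_jB_j$ of the ellipse and its classical added mass $\pi A_j^2$. It equals

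$$\frac\pi2A_j(A_j+B_j)=\frac{\pi\delta_j}{4\cos^2\gamma}\,(2\delta_j+b_j\cot\gamma).$$

By the maximum principle, $\chi_j\ge z+c$. The minimum of all the $\chi_j$ and their periodic copies, extended by zero to $z>-c$, therefore has the required boundary values. Its Dirichlet integral per period is at most the sum of the individual ones. Thus $m_1\le\pi d\,e/(4\cos^2\gamma)$, and Eq. (20) gives

$$\kappa(d)\le4c+\frac{\pi d}4\left[1+\frac4{(c^2-2)^2}\right].$$

The choice $c=d^{1/5}$ leads to

$$\kappa(d)\le\frac{\pi d}4+17d^{1/5}\qquad(d\ge32). \tag{21}$$

These upper bounds are independent of $L$. In the opposite direction, small sinusoids give $\kappa\ge1/W_{\rm lin}$, and Eq. (13) gives $\kappa\ge(L^2/2\pi d)\ln\cosh(\pi d/L)$. In the limit $L\to\infty$ at fixed $d$, we therefore have

$$\max(1,\pi d/4)\le\frac{w_c^2}{w_d^2}\le\kappa_0(d). \tag{22}$$

This fixes $w_d$ at every depth within a factor $(8/\pi)^{1/2}\approx1.6$. Together with Eq. (21), it gives both limits exactly. In ordinary units,

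$$w_d\to w_c\quad(d\ll a),\qquad w_d^2\simeq\frac{8\sigma}{\pi\rho_sd}\quad(d\gg a). \tag{23}$$

For plane flows the depth is itself controlled by the energy. Define $\vartheta(z)\in[0,\pi/2]$ by $\cos\vartheta=\max(1-z^2/2,0)$. From $(1+\zeta_x^2)^{1/2}\ge|\zeta_x|\sin\vartheta+\cos\vartheta$ it follows that a plane surface of zero mean and depth $d$ has

$$e\ge\Gamma(d)\equiv2\int_0^d\sin\vartheta\,dz\ge2(d-\sqrt2).$$

If $W\kappa(d)<1$, a plane flow that starts with depth less than $d$ and with

$$F(0)<\sigma[1-W\kappa(d)]\,\Gamma(d) \tag{24}$$

can never reach that depth. For every $w<w_c$ the right-hand side is positive at small $d$. This proves nonlinear stability to plane perturbations in the whole range below Eq. (1), with no condition on slopes.

Equation (24) also bounds from below the barrier that any continuous path of plane surfaces must cross to reach $U<0$. For $W\to0$, take $d=2/(\pi W)$ and use Eq. (21). The bound becomes $(2\sigma/\pi W)[1-o(1)]$. In a long channel, Eq. (14) shows that a growing notch crosses a barrier no higher than $\sigma\max_\delta(2\delta-\pi W\delta^2/2)=2\sigma/(\pi W)$. In ordinary units, the barrier per unit width at $w\ll w_c$ is therefore asymptotically

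$$U_b\simeq\frac{4\sigma^2}{\pi\rho_sw^2}. \tag{25}$$

## 5. Final states of plane flows

Call a plane solution *regular* if it exists for all $t>0$ and if $\zeta$, ${\bf v}_s$, ${\bf v}_n$ and their space and time derivatives up to third order are uniformly bounded.

For such a solution $U$ is bounded below. By Eq. (5), both $K$ and the total dissipation are then bounded. Any sequence of time translates with $t_j\to\infty$ has a subsequence that converges locally, with two derivatives, to a solution with $D=0$.

In this limit ${\bf v}_n$ is a periodic rigid motion of finite energy, so it vanishes. Then $\zeta_t=0$ and ${\bf v}_s$ is the steady flow of Eq. (6). The limiting surface has $U\le F(0)$, and Eqs. (3) and (4) reduce to Bernoulli's condition

$$(\sin\theta)_x=\zeta+W(J^{-2}-1). \tag{26}$$

The constant is fixed by $\int J^{-2}dx=\int\nu\,du=L$, where $\nu={\rm Re}(1/Z')>0$. Equation (26) is the equation of steady capillary-gravity waves. We now bound all its single-valued solutions.

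Let $\Psi$ be the primitive of $1/Z'-1$ that vanishes at depth, and put $\psi={\rm Im}\,\Psi$ on the boundary. Then $\psi_u=-J^{-2}Y_u$ and $\hat k\psi=\nu-1$. Inverting $\hat k$ gives

$$\psi(u)=-\frac1\pi\int_0^L\ln\left|2\sin\frac{\pi(u-u')}L\right|\nu(u')\,du'\ge-\frac{L\ln2}\pi .$$

Multiplying Eq. (26) by $Y_u$ and integrating, we find

$$1-\cos\theta-\tfrac12Y^2+WY+W\psi=C .$$

At a point where $Y=0$ this gives $C\ge-WL\ln2/\pi$. Averaging instead, with $\langle\psi\rangle=0$ and $\langle Y\rangle=-m/L\le0$, gives $C\le1-\langle Y^2\rangle/2$. Hence

$$\langle Y^2\rangle\le h^2\equiv2+\frac{2\ln2}\pi WL. \tag{27}$$

It follows that $m\le Lh$, so every steady surface has $U\ge-\sigma WLh$.

For $w>w_*$, notches provide initial states with $F(0)<-\sigma WLh$. No steady surface is available to them as a limit. **A plane solution with such initial data cannot be regular:** it either breaks down in finite time or leaves every bound in the above norms.

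Now let $w\le w_*$, so that $WL\le2$ and $h^2<3$. Consider a steady surface of depth $d$. Since $\partial_v{\rm Im}\,Z={\rm Re}\,Z'>0$, we have $Y(u)\ge{\rm Im}\,Z(u-2i)$. The Fourier series of ${\rm Im}(Z-\xi)$ and the Cauchy-Schwarz inequality then give

$$d\le2+h\left(\coth\frac{4\pi}L\right)^{1/2}\le2+\left(3+\frac{3L}{4\pi}\right)^{1/2}.$$

For $L\ge100$ this is less than $L/12$, so $\kappa_0(d)<L/6$.

Multiplying Eq. (26) by $\zeta$ gives a virial identity, of a kind well known for water waves [13]:

$$\int(\zeta_x\sin\theta+\zeta^2)\,dx=W\int Y(\mu-\nu)\,du=W\left(m-\int Y\hat k\psi\,du\right).$$

The left-hand side is at least $e$. Green's formula, Eq. (9) and the inequality $|\sin\theta|\le|Z'-1|$ give

$$-\int Y\hat k\psi\,du=\iint|Z'-1|^2\,{\rm Re}\frac1{Z'}\,du\,dv=2\iint\sin^2\theta\,du\,dv\le2m .$$

Thus $e\le3Wm\le3W\kappa_0(d)\,e$. Since $3W\kappa_0(d)<1$, the surface is flat. **For $L\ge100a$ and $w\le w_*$, every regular plane solution therefore relaxes to the flat surface, whatever its initial amplitude.**

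## 6. Conclusion

We have determined the threshold of global stability for the free surface of a superfluid with a viscous normal component. It is given by Eq. (2) and, like the linear threshold, is independent of viscosity. Between $w_*$ and the linear threshold the flat surface is only metastable. In a long channel, Eq. (1) is the zero-depth limit of a family of thresholds $w_d$ that ends in the Griffith law (23).

The explosive growth found in Refs. [5,6] has a counterpart in the complete viscous equations. Above $w_*$, sufficiently strong plane perturbations cannot saturate at a regular state, even with gravity and capillarity present.

These results assume a deep, incompressible, vortex-free liquid with a single-valued surface. They do not cover overturning or reconnection of the notch walls. Nor do they decide whether the loss of regularity takes a finite time. Equation (24) and the results of Sec. 5 are established only for plane flows.

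At 1.5 K, the parameters quoted in Ref. [6] are $\rho_s=0.129$ g/cm$^3$, $\rho_n=0.016$ g/cm$^3$ and $\sigma=0.332$ dyn/cm. They give $a\approx0.5$ mm and $w_c\approx10$ cm/s, whereas a channel with $L=10$ cm has $w_*\approx1$ cm/s. At $w=w_c/2$, a narrow notch slightly deeper than 2.5 mm already has negative free energy. The onset seen in experiments such as Ref. [3] may therefore depend on how strongly the surface is disturbed.
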